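\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tow}{tow}

\title{Yaglom limits can depend on the starting state\\ in almost any way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foley and McDonald found an irreducible absorbed Markov chain whose Yaglom
limit changes with the starting state. They asked whether the limit can exist
from one state and not from another. It can, even for a nearest-neighbour chain
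on the integers. More generally, the set of states from which the limit exists,
and the partition of that set by the value of the limit, can be prescribed
arbitrarily. Within a large class of chains we characterize all possible
families of Yaglom limits and of limit points. The characterization involves a
bound by a tower of exponentials, and we show that this bound is sharp.
\end{abstract}

\begin{flushright}
\emph{In my beginning is my end.}\\ T.~S.~Eliot
\end{flushright}

\section{Introduction}

A gambler has been playing for a very long time and is not yet broke. Does her
present fortune reveal anything about the fortune she started with? Suppose
that each play wins a dollar with probability $b\in(0,1/2)$ and loses one with
probability $a=1-b$. Then, apart from parity, the answer is no \cite{SVJ}.

Foley and McDonald \cite{FM} changed the answer by changing the game slightly.
Their \emph{hub-and-two-spoke} chain lives on $\ZZ$. A step from $x\neq0$ goes
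away from $0$ with probability $b$ and towards $0$ with probability $a$. A step
from $0$ goes to $\pm1$ with probability $b/2$ each, and ruins the gambler with
probability $a$. For $\xi\in[-1,1]$, the probability measure
\begin{equation}\label{eq:sigma}
\sigma_\xi(0)=\frac{1-2\sqrt{ab}}{a},\qquad
\sigma_\xi(y)=\frac{1-2\sqrt{ab}}{2a}\,(1+|y|+\xi y)
\Bigl(\frac ba\Bigr)^{|y|/2}\quad(y\ne0)
\end{equation}
is a left eigenvector of the transition matrix with eigenvalue $2\sqrt{ab}$.
The main theorem of \cite{FM} says that, again apart from parity, a long-term
survivor who started from $x$ has limiting law $\sigma_{\xi(x)}$, where
$\xi(x)=x/(1+|x|)$.

So the limit can remember the starting state. We ask which kinds of memory are
possible. Let $K$ be an irreducible substochastic matrix on a countably
infinite set $S$, the mass missing from a row being the probability of
absorption. Given a start at $x$ and survival for $n$ steps, the position $X_n$
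has law
\[
\mu^x_n=\frac{K^n(x,\cdot)}{K^n(x,S)}.
\]
If $\mu_n^x$ converges pointwise to a probability measure $\pi_x$, then $\pi_x$
is the \emph{Yaglom limit from $x$}. There are two natural questions. Can the
limit exist from one state and fail to exist from another? This is posed as an
open problem in \cite[Section~2.4]{FM}. And which families $(\pi_x)$ arise?

Two constraints are easy to see. The $\pi_x$ are left eigenvectors of one
matrix for one eigenvalue, and each is bounded by a multiple of any other. One
might hope that nothing else is needed. We prove that this is true up to a very
weak growth bound, and false without it.

\begin{itemize}
\item Theorem~\ref{thm:main} gives necessary and sufficient conditions, within
a class of chains that we call tame, for prescribing the Yaglom limit from
every state. One may prescribe a set of limit points instead.
\item In particular (Corollary~\ref{cor:pattern}), the set $E$ of states with a
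Yaglom limit can be any subset of $\ZZ$. The limit from $x\in E$ can be
$\sigma_{\xi(x)}$ for any function $\xi:E\to(-1,1)$ such that $1/(1-|\xi(x)|)$
is at most a tower of twos of height $|x|+O(1)$.
\item That height is exactly right (Theorem~\ref{thm:sharp}). If $\xi$ is
nonconstant and $|\xi(x)|$ increases to $1$ faster, then no irreducible
aperiodic chain, tame or not, has the limits $\sigma_{\xi(x)}$.
\item If we look only at a set of states with infinite complement, there is a
characterization with no growth bound and no restriction on the chain
(Theorem~\ref{thm:window}).
\item A nearest-neighbour chain on $\ZZ$ has a Yaglom limit from no state, from
exactly one state, or from every state. The middle case occurs, with jump
probabilities bounded away from zero (Theorem~\ref{thm:nn}).
\end{itemize}

Section~\ref{sec:char} states the characterization and proves that its
conditions are necessary. Section~\ref{sec:construction} proves that they are
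sufficient. The other results are in Section~\ref{sec:examples}, and earlier
work is discussed in Section~\ref{sec:lit}. A reader who mainly wants the
answer to the first question can go from Lemma~\ref{lem:compare} directly to
Section~\ref{sec:nn}.

\section{Characterizing families of Yaglom limits}\label{sec:char}

We write $\|\cdot\|$ for the $\ell^1$ norm on measures, and $\Omega_x$ for the
set of limit points of $(\mu_n^x)$ in this norm. By Scheff\'e's theorem,
convergence to a Yaglom limit holds in norm. A measure $\mu$ is
\emph{$t$-invariant} if $\mu K=t\mu$. The \emph{spectral radius} of $K$ is
$\rho=\limsup_n K^n(x,x)^{1/n}$. We call $K$ \emph{lazy} if $\inf_xK(x,x)>0$;
a lazy matrix is aperiodic.

We use one general result from \cite[Section~2.4]{FM}. If $K$ is irreducible
and aperiodic and has a Yaglom limit $\pi_x$ from $x$, then
\begin{equation}\label{eq:FM}
\frac{K^{n+1}(x,S)}{K^n(x,S)}\to\rho\qquad\text{and}\qquad \pi_xK=\rho\pi_x .
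\end{equation}
In particular, $\pi_x$ is strictly positive.

\subsection{Comparing two starting states}

The cost of a round trip between $x$ and $z$ is
$\kappa(x,z)=1/\sup_{i,j}K^i(x,z)K^j(z,x)$.

\begin{lemma}\label{lem:compare}
Let $K$ be irreducible and substochastic, and let $x,z\in S$. The ratio
$K^n(z,S)/K^n(x,S)$ is bounded away from $0$ and $\infty$. If there is a Yaglom
limit $\pi_x$ from $x$, then $(\mu_n^z)$ is relatively compact, and
\[
\pi_x/\kappa(x,z)\le\mu\le\kappa(x,z)\,\pi_x\qquad\text{for all }\mu\in\Omega_z.
\]
\end{lemma}

\begin{proof}
Survival probabilities decrease with time, so
\[
K^n(z,S)\ge K^{n+j}(z,S)\ge K^j(z,x)K^n(x,S)\ge K^j(z,x)K^{n+i}(x,S).
\]
This and the same bound with $x$ and $z$ interchanged prove the first claim.
Since $K^{n+i}(x,\cdot)\ge K^i(x,z)K^n(z,\cdot)$, we also get
\[
\mu^x_{n+i}\ge K^i(x,z)K^j(z,x)\,\mu^z_n .
\]
Hence $(\mu_n^z)$ is tight and the upper bound holds. Interchanging $x$ and $z$
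gives the lower bound.
\end{proof}

\subsection{Moderate sequences and tame matrices}

Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. A sequence $(c_k)$ of positive
numbers is \emph{moderate} if there is a $k_0$ with $c_k\le\tow(k+k_0)$ for all
$k$. Sums, products, exponentials, running maxima and shifts of moderate
sequences are moderate. So is any sequence satisfying $c_{k+1}\le e^{Cc_k}$,
because $e_k=3Cc_k+C'$ then satisfies $e_{k+1}\le2^{e_k}$ for a large constant
$C'$.

Give each state $x$ a \emph{level} $|x|\in\{0,1,2,\dots\}$, and put
\[
B_k=\{x:|x|=k\},\qquad F_k=\{x:|x|\le k\}.
\]
We assume that $B_0$ is a single state $o$, that every $B_k$ is finite and
nonempty, and that $\#F_k$ is moderate. A substochastic matrix $K$ is
\emph{tame} if the following hold.
\begin{itemize}
\item[(T1)] $K(x,y)=0$ whenever $|y|<|x|-1$.
\item[(T2)] There is a moderate sequence $(c_k)$ such that, for $k\ge1$ and
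$x\in B_k$, we have $K(x,B_{k-1})\ge1/c_k$, and some path from $o$ to $x$
inside $F_k$ has probability at least $1/c_k$.
\end{itemize}
Upward jumps are unrestricted. A tame matrix is irreducible. Indeed, from any
state of $F_k$ one can descend to $o$, and then reach any other state of $F_k$,
along a path whose probability has a moderate reciprocal. Every chain that
moves along the edges of an infinite connected graph of bounded degree, with
edge probabilities bounded away from zero, is tame when $|x|$ is the distance
to $o$. The hub-and-two-spoke chain is an example.

\subsection{The characterization}

Consider the following conditions on a family $(\cC_x)_{x\in S}$ of sets of
probability measures on $S$.
\begin{itemize}
\item[(A)] Each $\cC_x$ is nonempty, compact and connected.
\item[(B)] There are a tame matrix $K_0$ and a number $t>0$ such that
$\mu K_0=t\mu$ for all $x$ and all $\mu\in\cC_x$.
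\item[(C)] There are a $\sigma\in\cC_o$ and a moderate sequence $(c_k)$ such
that $\sigma/c_{|x|}\le\mu\le c_{|x|}\sigma$ for all $x$ and all $\mu\in\cC_x$.
\end{itemize}

\begin{theorem}\label{thm:main}
If $K$ is tame and lazy and has a Yaglom limit from at least one state, then
the family $(\Omega_x)$ satisfies {\rm(A)--(C)}.

Conversely, let $(\cC_x)$ satisfy {\rm(A)--(C)}, and let $0<\rho<1$. Then there
is a tame lazy matrix $K$ with spectral radius $\rho$ such that, for every $x$,
the sequence $(\mu^x_n)$ is relatively compact and $\Omega_x=\cC_x$. This $K$
has a Yaglom limit from $x$ if and only if $\cC_x$ is a single point.
\end{theorem}

\begin{remark}
Taking $\cC_x=\{\pi_x\}$, we see that (B) and (C) characterize the families of
Yaglom limits of tame lazy chains. The matrix $K_0$ is only a supply of
measures. It need not have Yaglom limits, and $t$ need not be its spectral
radius. Subject to (C), its $t$-invariant probability measures can be handed
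out to the starting states in any order.
\end{remark}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:main}]
Let $\pi$ be the Yaglom limit from $x_0$, and put $s_n=K^n(x_0,S)$. Since $K$
is tame, $\max_{x\in F_k}\kappa(x_0,x)$ is moderate. Lemma~\ref{lem:compare}
therefore shows that each $\Omega_x$ is nonempty and compact, and that (C)
holds.

Fix $x$. By Lemma~\ref{lem:compare} and \eqref{eq:FM}, every sequence
$n\to\infty$ has a subsequence along which
\[
\frac{K^{n+j}(x,\cdot)}{\rho^js_n}\to\psi_j\pi\quad\text{in norm, for all }j\in\ZZ,
\]
where the functions $\psi_j$ are positive and bounded uniformly in $j$. They
satisfy $\psi_{j+1}=P\psi_j$, where $P(y,z)=\pi(z)K(z,y)/(\rho\pi(y))$. This
matrix is stochastic and lazy, so $P=\delta I+(1-\delta)P'$ with $0<\delta<1$
and $P'$ stochastic. Thus $P^m$ is a mixture of powers of $P'$ with
binomial$(m,1-\delta)$ weights. The distance between the binomial laws with
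parameters $m$ and $m+1$ tends to $0$, so
\[
\psi_1-\psi_0=(P^{m+1}-P^m)\psi_{-m}\to0\qquad\text{as }m\to\infty.
\]
Hence $\psi_1=\psi_0$. It follows that every member of $\Omega_x$ is
$\rho$-invariant, which is (B) with $K_0=K$. It also follows that
$\|\mu^x_{n+1}-\mu^x_n\|\to0$. A relatively compact sequence with this property
has a connected set of limit points, which proves (A).
\end{proof}

\section{One construction for every admissible family}\label{sec:construction}

Suppose that for each $k\ge0$ we have a stochastic matrix $H_k$, with rows
indexed by $F_k$ and columns by $B_{k+1}$. Call a function $f$ on $S$
\emph{balanced} if $f(y)=\sum_zH_k(y,z)f(z)$ for all $k$ and all $y\in F_k$.

\begin{proposition}\label{prop:build}
Let $\sigma$ be a probability measure on $S$. Suppose that $\sigma$ and the
$H_k$ are strictly positive, and that $\max_{F_k}1/\sigma$ and
$\max_{y,z}1/H_k(y,z)$ are moderate. For $x\in S$ and $k\ge1$, let
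$\pi_{x,k}=f_{x,k}\sigma$ be a probability measure with $f_{x,k}$ balanced.
Assume that, for a moderate sequence $(c_j)$ and every $x$,
\[
1/c_{|x|}\le f_{x,k}\le c_{|x|}\ \text{ for all }k,
\qquad \|\pi_{x,k+1}-\pi_{x,k}\|\to0\ \text{ as }k\to\infty.
\]
Then for each $\rho\in(0,1)$ there are a tame lazy matrix $K$ with spectral
radius $\rho$ and integers $n_k\uparrow\infty$ such that
\begin{equation}\label{eq:track}
\max_{n_k\le n\le n_{k+1}}\|\mu^x_n-\pi_{x,k}\|\to0\qquad\text{for every }x.
\end{equation}
\end{proposition}

\begin{remark}
The idea is to build the time reversal of $K$. It climbs through the levels,
waits much longer at each level than at the one before, and occasionally falls.
A long journey to $x$ typically consists of one climb, one long wait and one
fall, and we tune the falls to produce $\pi_{x,k}$. A journey with many falls
would forget its endpoints. So each level has to be relieved by the next before
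many falls become likely. This is what limits us to one exponential per level.
\end{remark}

\begin{proof}
Put $D_k=\tow(k+k_0)$, so that $D_{k+1}=2^{D_k}$. Take $k_0$ so large that
\[
\#F_k\le D_k,\qquad c_k\le D_k,\qquad H_k\ge1/D_k,\qquad
\sigma\ge1/D_k\ \text{ on }F_{k+1},
\]
that $\rho(1+D_0^{-6})<1$, and that the numerical inequalities below hold. Set
\[
\eps_k=D_k^{-7},\qquad \lambda_k=1-\eps_k,\qquad
\beta_k=\eps_kD_{k-1}^4\le D_k^{-6},\qquad n_k=\sqrt{D_{k-1}}/\eps_{k-1}.
\]

\emph{Step 1: the matrix.} We define the rows of a matrix $Q$ level by level.
For $z\in B_k$, let
\begin{alignat}{2}
Q(z,w)&=\eps_k\Bigl(D_{|w|}^2f_{w,k}(z)-\sum_{x\in F_{k-1}}D_{|x|}^2f_{x,k}(z)Q(x,w)\Bigr)
&\quad&\text{for }w\in F_{k-1},\label{eq:fall}\\
Q(z,v)&=H_k(z,v)-\sum_{w\in F_{k-1}}Q(z,w)H_k(w,v)&&\text{for }v\in B_{k+1},\label{eq:climb}
\end{alignat}
and let the other entries of the row be zero. Here $F_{-1}$ is empty. By
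\eqref{eq:climb}, $Qf=f$ for every balanced $f$. In particular, each row sums
to one. We show by induction on $k$ that
\begin{equation}\label{eq:Qbounds}
\tfrac12\eps_kD_j\le Q(z,w)\le\eps_kD_j^3\quad(w\in B_j,\ j<k),\qquad
Q(z,v)\ge\frac1{2D_k}\quad(v\in B_{k+1}).
\end{equation}
The first term in the bracket of \eqref{eq:fall} lies in $[D_j,D_j^3]$. In the
sum, level $j-1$ contributes at most $D_{j-1}^4$ if $j\ge1$, and a level $i$
with $j<i<k$ contributes at most $D_i^4\eps_iD_j^3=(D_j/D_i)^3$. No other level
contributes. The sum therefore lies in $[0,D_j/2]$, which proves the first
bound. It follows that $Q(z,F_{k-1})\le\beta_k$, and then \eqref{eq:climb}
gives the second bound.

Now define
\[
P(z,\cdot)=\lambda_{|z|}\delta_z+\eps_{|z|}Q(z,\cdot),\qquad
K(x,y)=\rho\,\frac{\sigma(y)P(y,x)}{\sigma(x)}.
\]
The matrix $P$ is stochastic and climbs at most one level per step. If
$j=\max(|x|-1,0)$, then $P(y,x)\le\eps_j$ for all $y\ne x$. Hence
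\[
K(x,S)\le\rho\bigl(1+\eps_j/\sigma(x)\bigr)\le\rho(1+D_0^{-6})<1.
\]
Clearly $K$ is lazy and satisfies (T1). Condition (T2) follows from
\eqref{eq:Qbounds}, using the one-step path from $o$ to $x$. Since
\begin{equation}\label{eq:reverse}
K^n(x,y)=\rho^n\sigma(y)P^n(y,x)/\sigma(x),
\end{equation}
it remains to estimate $P^n(y,x)$. Fix $x$ from now on, and put $A=D_{|x|}^9$.

\emph{Step 2: paths whose highest level is $k$.} Let $Y$ be the chain with
matrix $P$. For $k>|x|$, put
\[
p_{n,k}(y)=\PP_y\bigl\{Y_n=x,\ \max_{m\le n}|Y_m|=k\bigr\},\qquad
v_{n,k}=\eps_k^2\lambda_k^n .
\]
We prove that, as $k\to\infty$, uniformly in $n$ and $y$,
\begin{alignat}{2}
p_{n,k}(y)&\le Af_{x,k}(y)\,v_{n,k}+o(v_{n,k}+v_{n,k+1}),\label{eq:upper}\\
p_{n,k}(y)&\ge Af_{x,k}(y)\,v_{n,k}-o(v_{n,k})
&\qquad&\text{if }n\ge n_k\text{ and }y\in F_k.\label{eq:lower}
\end{alignat}
We may assume that $y\in F_k$, since otherwise $p_{n,k}(y)=0$. Let $\tau\ge0$
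be the first time that $Y$ is in $B_k$. The time until $\tau$ or the first fall,
whichever comes first, has mean at most
$\sum_{i<k}1/\eps_i\le2/\eps_{k-1}$. The fall comes first with probability at
most $\sum_i\beta_i\le1/2$. Thus $\EE_y\tau\le4/\eps_{k-1}$ for every
$y\in F_k$. Markov's inequality, applied to successive blocks of $8/\eps_{k-1}$
steps, gives
\begin{equation}\label{eq:tail}
\PP_y\{\tau\ge i\}\le3e^{-i\eps_{k-1}/12}.
\end{equation}

Let $P_-$ and $Q_-$ be the restrictions of $P$ and $Q$ to $F_{k-1}$. For
$z\in B_k$, put
\[
V_j(z)=\sum_{w\in F_{k-1}}Q(z,w)P_-^j(w,x),\qquad
W_m(y)=\sum_{i+j=m}\EE_y\bigl[V_j(Y_\tau);\,\tau=i\bigr].
\]
By \eqref{eq:fall}, the restriction of $Q(z,\cdot)$ to $F_{k-1}$ is
$\eps_k\phi(I-Q_-)$, where $\phi(w)=D_{|w|}^2f_{w,k}(z)$. Also
$\sum_jP_-^j=(I-Q_-)^{-1}\operatorname{diag}(1/\eps_{|w|})$. Therefore
$\sum_jV_j(z)=\eps_kAf_{x,k}(z)$. Since $Pf_{x,k}=f_{x,k}$, optional stopping
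gives the exact identity
\begin{equation}\label{eq:exact}
\sum_mW_m(y)=\eps_kAf_{x,k}(y).
\end{equation}
By \eqref{eq:tail}, $W_m(y)\le9\beta_k(m+1)e^{-m\eps_{k-1}/12}$. Consequently,
\begin{align}
\sum_m(\lambda_k^{-m-1}-1)W_m(y)&=O(\beta_k\eps_k\eps_{k-1}^{-3})=o(\eps_k),\label{eq:tilt}\\
\sum_{m\ge n_k}W_m(y)&=O\bigl(\eps_kD_{k-1}^{18}e^{-\sqrt{D_{k-1}}/24}\bigr)=o(\eps_k).\label{eq:late}
\end{align}

A \emph{stay} is a maximal time interval spent in $B_k$. The chain does not
move during a stay. The paths with exactly one stay contribute
\[
\eps_k\lambda_k^n\sum_{m<n}\lambda_k^{-m-1}W_m(y)
\]
to $p_{n,k}(y)$. By \eqref{eq:exact}--\eqref{eq:late}, this is at most
$(Af_{x,k}(y)+o(1))v_{n,k}$ for all $n$, and at least
$(Af_{x,k}(y)-o(1))v_{n,k}$ for $n\ge n_k$. This proves \eqref{eq:lower}.

Next consider paths with $q+1\ge2$ stays, and multiply the probability of each
step by $\lambda_k^{-1}$. A holding step in $B_k$ then has weight $1$. For large
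$k$, the other pieces have the following total weights.
\begin{itemize}
\item The initial climb has weight $\EE_y\lambda_k^{-\tau}\le2$, by
\eqref{eq:tail}.
\item Each of the $q$ excursions between stays, including its initial fall, has
weight at most $4\eps_k\beta_k$.
\item The final piece, including its initial fall, has weight $O(\eps_k^2)$, by
\eqref{eq:exact} and \eqref{eq:tilt} with $y\in B_k$.
\end{itemize}
Given these pieces, the number $N\le n-q$ of holding steps in $B_k$ is
determined. They can be divided among the stays in
$\binom{N+q}{q}\le n^q/q!$ ways. Summing over $q\ge1$, the paths with several
stays contribute
\begin{equation}\label{eq:many}
O\bigl(v_{n,k}(e^{4\eps_k\beta_kn}-1)\bigr).
\end{equation}
If $n\le D_k^2/\eps_k$, then $\eps_k\beta_kn\le D_k^{-4}$, and \eqref{eq:many}
is $o(v_{n,k})$. For larger $n$ we use $\eps_{k+1}^2=2^{-14D_k}$, which gives
\begin{equation}\label{eq:ratio}
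2^{-14D_k}e^{n\eps_k/2}\le\frac{v_{n,k+1}}{v_{n,k}}\le D_k^{14}\,2^{-14D_k}e^{2n\eps_k}
\qquad\text{for all $n$ and $k$}.
\end{equation}
So if $n>D_k^2/\eps_k$, then \eqref{eq:many} is
$O(2^{14D_k}e^{-D_k^2/4}v_{n,k+1})=o(v_{n,k+1})$. This proves \eqref{eq:upper}.

\emph{Step 3: summing over the levels.} Put $v_n=\sum_jv_{n,j}$, and let
$n_k\le n\le n_{k+1}$ with $k\to\infty$. By \eqref{eq:ratio}, the ratio
$v_{n,j+1}/v_{n,j}$ is at most $1/D_j$ for $j\ge k$, and at least $D_j$ for
$j\le k-2$. Hence $v_n\sim v_{n,k-1}+v_{n,k}$. For fixed $J$, the paths confined
to $F_J$ have probability at most $3e^{-n\eps_J/12}=o(v_{n,J+1})$, by
\eqref{eq:tail}. Sum \eqref{eq:upper} over the levels above $J$, use
$f_{x,j}\le D_{|x|}$, and then let $J$ be large. We obtain, uniformly in
$y\in S$,
\[
P^n(y,x)\le A\bigl(v_{n,k-1}f_{x,k-1}(y)+v_{n,k}f_{x,k}(y)\bigr)+o(v_n).
\]
By \eqref{eq:lower}, the reverse inequality holds uniformly on $F_{k-1}$. Since
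$\sigma(F_{k-1})\to1$ and $\|\pi_{x,k-1}-\pi_{x,k}\|\to0$, it follows that
\[
\sum_y\bigl|\sigma(y)P^n(y,x)-Av_n\pi_{x,k}(y)\bigr|=o(v_n).
\]
With \eqref{eq:reverse}, this proves \eqref{eq:track}. It also shows that
$K^n(x,x)$ is of the order $\rho^nv_n$. As $v_n^{1/n}\to1$, the spectral radius
of $K$ is $\rho$.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:main}]
Take $K_0$, $t$ and $\sigma$ from (B) and (C); necessarily $t\le1$. The matrix
\[
P_0(y,z)=\frac{\sigma(z)K_0(z,y)}{t\sigma(y)}
\]
is stochastic and climbs at most one level per step. Let $H_k(y,\cdot)$ be the
law of the point at which the $P_0$-chain from $y$ first leaves $F_k$.

By invariance, $\sigma(y)$ is at least $\sigma(o)$ times the $K_0$-probability
of any path from $o$ to $y$. So $\max_{F_k}1/\sigma$ is moderate. For
$z\in B_{k+1}$ and $y\in F_k$, take a $K_0$-path that descends from $z$ to $o$
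and then goes to $y$ inside $F_k$. We can choose it so that its probability $p$
has a moderate reciprocal. The reversed path has $P_0$-probability at least
$p\,\sigma(z)$, and first leaves $F_k$ at $z$. Hence the chain leaves $F_k$
almost surely, $H_k$ is stochastic, and $\max1/H_k$ is moderate. For
$\mu\in\cC_x$, the bounded function $f=\mu/\sigma$ satisfies $P_0f=f$, so it is
balanced by optional stopping.

By (A), for each $j$ there is a finite sequence in $\cC_x$ that starts at any
given point, takes steps shorter than $1/j$, and passes within $1/j$ of every
point of $\cC_x$. Concatenating these for $j=1,2,\dots$ gives a sequence
$(\pi_{x,k})_k$ whose steps tend to zero and whose set of limit points is
$\cC_x$. Now apply Proposition~\ref{prop:build}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Handing out the hub-and-two-spoke measures}

Let $S=\ZZ$ with $|x|$ the absolute value, and let $\sigma_\xi$ be as in
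\eqref{eq:sigma}.

\begin{corollary}\label{cor:pattern}
Let $E\subseteq\ZZ$. Let $\xi:E\to(-1,1)$ satisfy $1/(1-|\xi(x)|)\le c_{|x|}$
for a moderate sequence $(c_k)$. Then some irreducible aperiodic substochastic
matrix has the Yaglom limit $\sigma_{\xi(x)}$ from each $x\in E$, and no Yaglom
limit from any other state.

In particular, for every $E\subseteq\ZZ$ and every partition of $E$, there is
such a matrix for which the limit exists exactly from $E$, and two limits agree
exactly when their starting states are in the same block.
\end{corollary}

\begin{remark}
The limits found in \cite{FM} are the case $E=\ZZ$, $\xi(x)=x/(1+|x|)$, realized
here by a different matrix. Our matrices have rows with infinite support, and
the corollary would be false without such rows. Indeed, suppose that all rows
have finite support and that every $\pi_x$ exists. Conditioning on the first
step and using Lemma~\ref{lem:compare}, we find that $\pi_x$ is a strict convex
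combination of the $\pi_y$ with $K(x,y)>0$. If there are only finitely many
distinct limits, then by considering an extreme one we see that they are all
equal.
\end{remark}

\begin{proof}
Let $\cC_x=\{\sigma_{\xi(x)}\}$ for $x\in E$, and
$\cC_x=\{\sigma_\xi:|\xi|\le1/2\}$ otherwise. Condition (A) is clear, and (B)
holds with the hub-and-two-spoke matrix. Condition (C) holds because
$(1-|\xi|)\sigma_0\le\sigma_\xi\le2\sigma_0$. Apply Theorem~\ref{thm:main}. For
the last claim, give the blocks distinct values of $\xi$ in $[0,1/2]$.
\end{proof}

\subsection{The tower cannot be any taller}

The growth bound might look like an artefact of our construction. The next
theorem, which does not assume tameness, shows that it is not.

\begin{theorem}\label{thm:sharp}
Let $\xi:\ZZ\to(-1,1)$ be nonconstant, with $|\xi(x)|$ a nondecreasing function
of $|x|$. There is an irreducible aperiodic substochastic matrix on $\ZZ$ with
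Yaglom limit $\sigma_{\xi(x)}$ from every $x$ if and only if the sequence
$1/(1-|\xi(k)|)$, $k\ge0$, is moderate.
\end{theorem}

\begin{remark}
For example, $\xi(x)=\operatorname{sgn}(x)\bigl(1-1/\tow(g(|x|))\bigr)$ is
possible for $g(k)=k+100$, and impossible for $g(k)=\lfloor1.01k\rfloor$. In
both cases the measures $\sigma_{\xi(x)}$ are invariant for one matrix and one
eigenvalue, and each is bounded by a multiple of any other.
\end{remark}

\begin{proof}
Sufficiency is Corollary~\ref{cor:pattern}. For necessity, let $K$ be such a
matrix, with limits $\pi_x=\sigma_{\xi(x)}$. Choose $x_1$ with
$\|\pi_{x_1}-\pi_0\|=10\eta>0$. Put $s_n=K^n(0,S)$, $u_n=K^n(0,0)$ and
$\kappa(z)=\kappa(0,z)$. Below, $x$ is either $0$ or $x_1$, and $C$ denotes
constants that depend only on $K$ and $x_1$.

\emph{Step 1: a survivor rarely visits $0$.} Choose $J$ such that
$\|\mu_m^0-\pi_0\|\le\eta$ for $m\ge J$. Starting from $x_1$ and given survival
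to time $n$, let $p_n$ be the probability of not visiting $0$ by time $n-J$.
Conditioning on the first visit gives $\|\mu_n^{x_1}-\pi_0\|\le\eta+2p_n$. So
$p_n\ge\eta$ for large $n$.

Let $q_n$ be the probability, starting from $0$, of surviving $n$ steps without
returning to $0$. By first following a shortest path from $0$ to $x_1$, and
using Lemma~\ref{lem:compare} and \eqref{eq:FM}, we get $q_n\ge s_n/C$ for
large $n$. As $q_n$ is nonincreasing, it is positive, so this holds for all $n$
after enlarging $C$. Decomposing at the last visit to $0$ now gives
\begin{equation}\label{eq:subexp}
\sum_{m\le n}u_ms_{n-m}\le C\sum_{m\le n}u_mq_{n-m}=Cs_n .
\end{equation}

\emph{Step 2: a survivor rarely visits any cheap state.} Starting from $x$ and
given survival to time $n$, the law of $X_m$ is
$\nu_m^x(z)=K^m(x,z)K^{n-m}(z,S)/K^n(x,S)$. Fix $\ell$ with $K^\ell(0,x)>0$.
For all $i$ and $j$,
\[
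K^\ell(0,x)K^m(x,z)K^j(z,0)\le u_{\ell+m+j},\qquad
K^i(0,z)K^{n-m}(z,S)\le s_{i+n-m}.
\]
Multiply these, sum over $m$, and use \eqref{eq:subexp} together with
$s_{n+\ell+i+j}\le s_n\le CK^n(x,S)$. The result is
\begin{equation}\label{eq:occupation}
\sum_{m\le n}\nu_m^x(z)\le C\kappa(z).
\end{equation}

\emph{Step 3: two new states for each exponential.} Let $Z$ be a finite set,
and put $\Sigma=1+\sum_{z\in Z}\kappa(z)$. Take $n=\lceil C\Sigma\rceil$ with
$C$ large. By \eqref{eq:occupation}, there is an $m\le n$ with
$\nu_m^0(Z)+\nu_m^{x_1}(Z)\le\eta$. Since
$\mu_n^x=\sum_z\nu_m^x(z)\mu^z_{n-m}$, we have
\[
\|\nu_m^0-\nu_m^{x_1}\|\ge\|\mu_n^0-\mu_n^{x_1}\|\ge8\eta.
\]
So there are disjoint sets $\Lambda_0$ and $\Lambda_{x_1}$ with
$\nu_m^x(\Lambda_x)\ge4\eta$.

By tightness there is a finite set $V$, independent of $n$, with
$\mu^x_n(V)\ge1-\eta$. By \eqref{eq:FM}, $K^n(x,S)\ge e^{-Cn}$ and
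$K^m(x,z)\le\pi_0(z)/\pi_0(x)$. As $\pi_0$ has geometric tails, it follows that
$\nu_m^x\{z:|z|>Cn\}\le\eta$ for a larger $C$. Hence, with conditional
probability at least $\eta$, we have $X_m\in\Lambda_x\setminus Z$, $|X_m|\le Cn$
and $X_n\in V$. Some $z\in\Lambda_x\setminus Z$ and $y\in V$ therefore satisfy
$K^m(x,z)K^{n-m}(z,y)\ge e^{-Cn}$. Adding fixed paths from $0$ to $x$ and from
$y$ to $0$ gives $\kappa(z)\le e^{C\Sigma}$.

We have found two distinct states outside $Z$, one for each $x$, of cost at
most $e^{C\Sigma}$. Starting from the empty set and repeating, we obtain sets
$Z_k$ with $\#Z_k=2k$ whose sums satisfy $\Sigma_{k+1}\le e^{C\Sigma_k}$. So
$(\Sigma_k)$ is moderate. The set $Z_k$ contains some $z$ with $|z|\ge k$. By
Lemma~\ref{lem:compare}, $\sigma_{\xi(z)}(y)\ge\sigma_{\xi(0)}(y)/\Sigma_k$ for
all $y$. Letting $y\to\pm\infty$ gives
\[
1-|\xi(k)|\ge1-|\xi(z)|\ge(1-|\xi(0)|)/\Sigma_k .\qedhere
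\]
\end{proof}

\subsection{Arbitrary limits on part of the state space}

The obstruction in Theorem~\ref{thm:sharp} is a shortage of cheap states. It
disappears if infinitely many states are left free.

\begin{theorem}\label{thm:window}
Let $T$ be a nonempty subset of $S$ with $S\setminus T$ infinite, and let
$(\nu_x)_{x\in T}$ be probability measures on $T$. The following are
equivalent.
\begin{itemize}
\item[\rm(i)] Some irreducible aperiodic substochastic matrix on $S$ has a
Yaglom limit $\pi_x$ from every state, and $\pi_x(\,\cdot\mid T)=\nu_x$ for all
$x\in T$.
\item[\rm(ii)] Each $\nu_x$ is strictly positive, and for all $z,z'\in T$,
\[
\sup_{y\in T}\frac{\nu_z(y)}{\nu_{z'}(y)}<\infty\qquad\text{and}\qquad
\sup_{x\in T}\frac{\nu_x(z)}{\nu_x(z')}<\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
When $T$ is finite, every family of strictly positive measures satisfies (ii).
\end{remark}

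\begin{proof}
Assume (i). The first bound in (ii) comes from Lemma~\ref{lem:compare}. The
second follows from $\rho^m\pi_x(z')\ge\pi_x(z)K^m(z,z')$.

Assume (ii). List $T$ as $x_1,x_2,\dots$, and put
$g_x(i)=\nu_x(x_i)/\nu_{x_1}(x_i)$. There are $d_i\ge1$ such that
$g_{x_i}(j)$, $g_x(i)/g_x(1)$ and $\nu_{x_1}(x_i)$ lie in $[1/d_i,d_i]$ for all
$j$ and all $x\in T$. Choose integers $k_1<k_2<\cdots$ with $k_i\ge d_i+i$, and
put
\[
M=\sum_i2^{k_1-k_i}d_i\in[1,\infty),\qquad \eta_i=1/(4Md_i).
\]
Arrange $S$ as a spine $o=o_0,o_1,o_2,\dots$ together with disjoint rays
$x_i=x_{i,0},x_{i,1},\dots$. Give these states the levels $|o_k|=k$ and
$|x_{i,j}|=k_i+1+j$.

Define a stochastic matrix $P_0$ as follows. From $o_k$, go to $o$ or to
$o_{k+1}$ with probability $1/2$ each, except that when $k=k_i$ the second half
is shared equally between $o_{k+1}$ and $x_i$. From $x_{i,j}$, go to $o$ with
probability $\eta_i2^{-j}$, and otherwise to $x_{i,j+1}$. Let $H_k$ give the
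exit distribution of this chain from $F_k$. By falling to $o$ and then climbing
directly, we see that $\max1/H_k$ is moderate.

Fix $x\in T$. For $y$ on the spine, let $f_x(y)$ be the mean of $g_x(i)$, where
$x_i$ is the first state of $T$ that the chain from $y$ visits. From $o$, that
state is $x_i$ with probability at most $2^{k_1-k_i}$. Hence
$f_x(o)\le Mg_x(1)\le Md_ig_x(i)$ for every $i$. On the rays, put
\[
f_x(x_{i,j})=\frac{g_x(i)-(1-w_{i,j})f_x(o)}{w_{i,j}},\qquad
w_{i,j}=\prod_{l<j}(1-\eta_i2^{-l})\ge1-2\eta_i .
\]
Then $P_0f_x=f_x$, $f_x(x_i)=g_x(i)$, and
$g_x(i)/2\le f_x(x_{i,j})\le2g_x(i)$. In particular, each $f_x$ is balanced,
and $f_{x_i}$ takes its values in $[1/(2d_i),2d_i]$, where $d_i\le|x_i|$.

Let $\sigma=\nu_{x_1}/2$ on $T$, and spread the other half of the mass over
$S\setminus T$ in proportion to $2^{-|y|}$. Apply Proposition~\ref{prop:build},
with $\pi_{x,k}$ proportional to $f_x\sigma$ for $x\in T$, and
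$\pi_{x,k}=\sigma$ for $x\notin T$. On $T$ we have $f_x\sigma=\nu_x/2$, which
proves (i).
\end{proof}

\subsection{Nearest-neighbour chains}\label{sec:nn}

Without long jumps, very few of the patterns in Corollary~\ref{cor:pattern}
survive. Even so, existence of the limit does not pass from one state to
another.

\begin{theorem}\label{thm:nn}
Consider irreducible aperiodic substochastic matrices $K$ on $\ZZ$ with
$K(x,y)=0$ for $|x-y|>1$.
\begin{itemize}
\item[\rm(a)] If $K$ has Yaglom limits from two different states, then it has
one from every state. These limits are either all equal or all distinct.
\item[\rm(b)] There is such a $K$ with a Yaglom limit from $0$ and from no
other state. Its nonzero entries are bounded away from zero, $K(x,x)=1/2$ for
all $x$, and absorption occurs only from $0$.
\end{itemize}
\end{theorem}

\begin{remark}
Kesten \cite{Kesten} made the Yaglom limit fail by letting the two spokes take
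turns at being the better refuge. Our spokes are identical, which protects the
limit from $0$. What oscillates is the chance that a survivor has never visited
the hub.
\end{remark}

Each such matrix is reversible: there is a positive measure $\gamma$ with
$\gamma(x)K^n(x,y)=\gamma(y)K^n(y,x)$ for all $n$, $x$ and $y$.

\begin{proof}[Proof of Theorem~\ref{thm:nn}(a)]
Suppose that the limits exist from $x_1<x_2$, and put $s_n=K^n(x_1,S)$. The
ratio $K^n(x_2,x_1)/K^n(x_1,x_2)$ is constant, so $K^n(x_2,S)/s_n$ converges.
Fix $y$, and put $\psi_n(x)=K^n(x,y)/s_n$. This sequence is bounded for each
$x$, and it converges for $x=x_1$ and $x=x_2$. By \eqref{eq:FM},
\begin{equation}\label{eq:recursion}
\rho\psi_{n+1}(x)=K\psi_n(x)+o(1).
\end{equation}
Let $\Delta(x)=\limsup_{m,n\to\infty}|\psi_n(x)-\psi_m(x)|$. Then
$\rho\Delta\le K\Delta$ and $\Delta(x_1)=\Delta(x_2)=0$. By the
Perron--Frobenius theorem, the restriction of $K$ to the states strictly
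between $x_1$ and $x_2$ has spectral radius less than $\rho$. So $\Delta=0$ on
$[x_1,x_2]$. Solving \eqref{eq:recursion} for $\psi_n(x\pm1)$ extends the
convergence to all of $\ZZ$, one state at a time. Call the limit $L(x,y)$.

By Lemma~\ref{lem:compare}, $K^n(x,S)/s_n\to L(x,S)\in(0,\infty)$, so
$\pi_x=L(x,\cdot)/L(x,S)$ is the Yaglom limit from $x$. If two different states
have the same limit $\pi$, then for each $y$ the function
$h=L(\cdot,y)-\pi(y)L(\cdot,S)$ solves $Kh=\rho h$ and vanishes at both. The
argument just used, with $|h|$ in place of $\Delta$, gives $h=0$. So all the
limits equal $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nn}(b)]
Fix $0<b'<b<1/2$ and a sequence $b_k\in\{b,b'\}$ with $b_0=b$. Let $K$ stay put
with probability $1/2$. Otherwise it takes a step of the hub-and-two-spoke
chain, with $b_{|x|}$ and $1-b_{|x|}$ in place of $b$ and $a$. The measure
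$\gamma$ is summable. On $\ell^2(\gamma)$, the operator $K$ is self-adjoint and
positive semidefinite, and its norm is $\rho$. Put
\[
\bar\rho=\tfrac12+\sqrt{ab}<1,\qquad h(x)=(1+|x|)(a/b)^{|x|/2}.
\]
If every $b_k=b$, then $Kh=\bar\rho h$. Since $h$ increases with $|x|$, in
general $Kh\le\bar\rho h$, with strict inequality wherever $b_{|x|}=b'$. In
particular, $\rho\le\bar\rho$. Write $u_n=K^n(0,0)$ and $s_n=K^n(0,S)$.

\emph{Step 1: the limit from $0$ always exists.} The $u_n$ are the moments of a
measure on $[0,\rho]$, so $u_{n+1}/u_n$ increases to $\rho$. By symmetry and
the recursion $K^{n+1}(0,\cdot)=K^n(0,\cdot)K$, the entry $K^n(0,y)$ is a fixed
linear combination of $u_n,\dots,u_{n+|y|}$. Hence $K^n(0,y)/u_n\to m(y)$,
where $m(0)=1$ and $mK=\rho m$. The constant function is in $\ell^2(\gamma)$,
so $s_n\to0$. Absorption occurs only from $0$, with probability $a/2$, and
therefore
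\begin{equation}\label{eq:su}
\frac{s_n}{u_n}=\frac a2\sum_{j\ge0}\frac{u_{n+j}}{u_n}\to\frac a{2(1-\rho)}.
\end{equation}
By Fatou's lemma, $m(S)<\infty$. Summing $mK=\rho m$ over $S$ then gives
$m(S)=a/(2(1-\rho))$. So $\mu_n^0\to m/m(S)$.

\emph{Step 2: choosing the sequence.} Let $K_+$ be the restriction of $K$ to
$\NN=\{1,2,\dots\}$. After a visit to $0$ the two spokes are equally likely, so
\[
\theta_n:=\frac{K_+^n(1,\NN)}{K^n(1,S)}=\mu_n^1(\NN)-\mu^1_n(-\NN).
\]
A run of $L$ consecutive $b$'s among $b_1,b_2,\dots$ forces
\begin{equation}\label{eq:run}
\|K_+\|\ge\tfrac12+\sqrt{ab}\,\cos\frac{\pi}{L+1},
\end{equation}
where we use the operator norm. Fix $L$ so that the right side exceeds
$\rho'=\frac12+\sqrt{b'(1-b')}$.

Suppose for the moment that there is such a run and that $b_k=b'$ for all large
$k$. After symmetrization, $K_+$ is a finite-rank perturbation of a constant
tridiagonal matrix of norm $\rho'$. By Weyl's theorem, $\|K_+\|$ is an
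eigenvalue of $K_+$. Its eigenvector does not vanish at $1$. Extended by zero,
it has Rayleigh quotient $\|K_+\|$ for $K$, but it is not an eigenvector of
$K$. Hence $\rho>\|K_+\|$. As $K_+^n(1,\NN)=O(\|K_+\|^n)$ and
$K^n(1,S)\ge\rho^{n+o(n)}$, we get $\theta_n\to0$.

Now build the sequence in stages, using the fact that $\theta_n$ depends only
on $b_0,\dots,b_n$. At stage $j$, append $L+j$ copies of $b$. Then append so
many copies of $b'$ that $\theta_n<1/j$ for some $n\ge j$, whatever the later
terms may be. The resulting chain has $\liminf\theta_n=0$. By \eqref{eq:run},
it has $\rho=\bar\rho$. Put $R=1/\rho$. Since
$\sum_nR^nK^n(h-RKh)\le h$ and $h-RKh$ is not identically zero,
irreducibility gives
\[
\Gamma:=\sum_nu_nR^n<\infty .
\]

\emph{Step 3: $\theta_n$ does not tend to $0$.} Suppose that it does. Let $r_n$
be the probability that the first return to $0$ occurs at time $n$. By
Lemma~\ref{lem:compare} and \eqref{eq:su},
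\[
r_n\le K_+^{n-2}(1,\NN)=\theta_{n-2}K^{n-2}(1,S)=o(u_n).
\]
Choose $N$ such that $r_n\le u_n/(32\Gamma^2)$ for $n>N$. Since
$\sum_nr_nR^n=1-1/\Gamma$, there is an $R'>R$ with
$\sum_{n\le N}r_n(R')^n\le1-1/(2\Gamma)$. Let $U_M(z)=\sum_{n\le M}u_nz^n$. For
$R\le z\le R'$, the renewal equation $u_n=\sum_{j=1}^nr_ju_{n-j}$ gives
\[
U_M(z)\le1+\Bigl(1-\frac1{2\Gamma}\Bigr)U_M(z)+\frac{U_M(z)^2}{32\Gamma^2}.
\]
This rules out the value $U_M(z)=4\Gamma$. As $U_M(R)\le\Gamma$, continuity
gives $U_M(R')<4\Gamma$ for every $M$. But the series $\sum_nu_nz^n$ has radius
of convergence $R$, a contradiction.

Thus $\theta_n$ does not converge, and there is no Yaglom limit from $1$. By
Step~1 and part (a), there is none from any state other than $0$.
\end{proof}

\section{Literature}\label{sec:lit}

Seneta and Vere-Jones \cite{SVJ} showed that the starting state is forgotten in
the $R$-positive case, and left room for other behaviour in the $R$-transient
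case. Kesten \cite{Kesten} gave conditions for a common Yaglom limit on the
half-line, and a two-spoke example in which the limit fails. The idea of
forcing oscillation by choosing the parameters over longer and longer stretches
is his. Jacka and Warren \cite{JW} give further examples of irregular behaviour
under conditioning to survive.

The closest works are \cite{FM} and its sequel \cite{FM2}. The sequel gives
sufficient conditions for an $R$-transient nearest-neighbour chain on $\ZZ$ to
have Yaglom limits, and identifies them through the Martin boundary. One of its
hypotheses is the condition of Jacka and Roberts \cite{JR}, which requires
ratios of survival probabilities to converge. The proof of
Theorem~\ref{thm:nn}(a) shows that, for nearest-neighbour chains, this
convergence is necessary as soon as limits exist from two states. Woess
\cite{Woess} relates ratio limits that depend on both endpoints to the Martin
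boundary. Pollett \cite{Pollett} shows that the coefficients in the asymptotics
of transition probabilities can form a matrix of rank greater than one; in his
tree example the conditioned mass escapes to infinity. We know of no earlier
work that prescribes the limits, or that exhibits a Yaglom limit from only some
states of an irreducible aperiodic chain.

Several of our tools are borrowed. Time reversal with respect to an invariant
measure is central to \cite{FM,FM2}. The binomial argument in
Section~\ref{sec:char} goes back to Kingman and Orey \cite{KO}, and is used in
\cite{Kesten,FM2}. That a long journey is dominated by one long excursion is
the principle behind subexponential renewal theory \cite{CNW}. Pollett
\cite{Pollett} obtains such excursions from traps of increasing depth, much as
we do. In the proof of Theorem~\ref{thm:nn}(b), Step~1 is the classical spectral
argument for birth--death chains \cite{vDS}, and Step~3 is in the spirit of
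Rudin \cite{Rudin}.

We have not characterized the families of limits, on the whole of $S$, that
arise from matrices that are not tame. Theorem~\ref{thm:sharp} shows that any
such characterization must contain a growth condition of tower type.

\end{document}
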